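\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp bounds for repeated cycles and trees in proper colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many colours does a proper edge-colouring of $K_n$ need in order to avoid $k$ vertex-disjoint, identically coloured copies of a graph $H$? Conlon and Tyomkyn showed that $O(n)$ colours suffice if $H$ contains a cycle and $k$ is large. We determine the exact answer: if $H$ has girth $\ell$, $k\geq 3^\ell+300\ell$ and $n$ is large, then no more colours are needed than for a proper colouring alone. For a tree with $m$ edges, we show that the answer is $\Theta_s(n^{1+1/s}t^{-1/s})$, where $s=\min\{k-1,m\}$ and $t=\max\{k-1,m\}$, provided that $n\geq t\geq (s+1)!$. In particular, for every $k$, the exponent is $k/(k-1)$ for all but finitely many trees. This was previously known only for $k=2$ and $k=3$.
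\end{abstract}

\maketitle

\section{Introduction}

A proper edge-colouring of a complete graph with few colours has many small subgraphs competing for the same colour patterns. Conlon and Tyomkyn~\cite{CT} asked when this forces a pattern to occur several times. Following them, we say that $k$ vertex-disjoint copies of a graph $H$ are \emph{$k$ repeats} of $H$ if any two are related by a colour-preserving isomorphism.

\begin{definition}
For $k,n\geq2$, let $f_k(n,H)$ be the minimum number of colours among all proper edge-colourings of $K_n$ without $k$ repeats of $H$.
\end{definition}

Trivially, $f_k(n,H)\geq\chi'(K_n)$, where the chromatic index $\chi'(K_n)$ is $n-1$ for even $n$ and $n$ for odd $n$. One of the main results of~\cite{CT}, proved by the random algebraic method, is that for every $H$ containing a cycle there is some $k$ with $f_k(n,H)=O_H(n)$. The difficulty lies with bipartite $H$, since for other graphs a simple construction in~\cite{CT} gives $f_3(n,H)=\chi'(K_n)$. Ge, Jing, Xu and Zhang~\cite{GJXZ} later avoided three repeats of $C_4$ with about $3n$ colours and asked how large $k$ has to be for longer even cycles. Janzer~\cite{Ja} proved that $f_k(n,C_{2r})=\Omega(n^{\frac{k}{k-1}\cdot\frac{r-1}{r}})$, so a linear bound requires $k\geq r$. For results on subdivisions and rooted powers of trees, see Xu and Ge~\cite{XG} and Liu and Yang~\cite{LY}.

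Our first theorem shows that the trivial lower bound is exact. A single colouring deals with all short cycles, and the bound on the number of repeats is explicit.

\begin{theorem}\label{thm:cycles}
There is $n_0$ such that, for every $n\geq n_0$, some proper edge-colouring of $K_n$ with exactly $\chi'(K_n)$ colours has no $3^\ell+300\ell$ repeats of $C_\ell$ for any $3\leq\ell\leq10^{-4}\ln n$.
\end{theorem}

Repeats of a graph contain repeats of each of its subgraphs, and there can never be more than $n$ repeats. We therefore have the following corollary, with $K=\max\{n_0,e^{10^4}\}$.

\begin{cor}
If $H$ contains a cycle of length $\ell$, then
\[f_k(n,H)=\chi'(K_n)\]
for all $k\geq3^\ell+300\ell$ and all $n$ sufficiently large in terms of $\ell$. The same holds for every $n\geq2$ if $k\geq K^\ell$, where $K$ is an absolute constant.
\end{cor}

We turn to trees. Given $k\geq2$ and a tree $T$ with $m\geq1$ edges, we write
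\[s=\min\{k-1,m\}\qquad\text{and}\qquad t=\max\{k-1,m\}.\]
In this notation, the general bounds of~\cite{CT} are
\[f_k(n,T)=\Omega\big(n^{1+\frac1s}\big)\qquad\text{and}\qquad f_k(n,T)=O\big(n^{1+\frac1s+\frac{s-1}{st}}\big).\]
Conlon and Tyomkyn showed that the lower bound is tight when $k\leq3$ and when $k$ is sufficiently large in terms of $T$. As far as we know, the exponent has not been determined for any $k\geq4$ and any tree with at least $k-1$ edges. Our second theorem treats both ranges together and gives the correct dependence on the larger parameter.

\begin{theorem}\label{thm:trees}
Let $n\geq\max\{t,2\}$. If $t\geq(s+1)!$ or $s\leq2$, then
\[f_k(n,T)=\Theta_s\big(n^{1+1/s}\,t^{-1/s}\big),\]
where the implied constants depend only on $s$. In particular, for such $n$:
\begin{itemize}
\item[(i)] $f_k(n,T)=\Theta_k\big((n^k/m)^{1/(k-1)}\big)$ whenever $m\geq k!$.
\item[(ii)] $f_k(n,T)=\Theta_m\big((n^{m+1}/k)^{1/m}\big)$ whenever $k>(m+1)!$.
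\item[(iii)] $f_3(n,T)=\Theta(n^{3/2}/\sqrt m)$, with absolute constants, whenever $m\geq2$.
\end{itemize}
\end{theorem}

Part (iii) solves a problem from~\cite[Section 5]{CT}. We do not settle the suggestion made there that the exponent in (ii) is already attained at $k=m+1$.

Section~\ref{sec:prelim} contains four lemmas. In Section~\ref{sec:trees}, we prove Theorem~\ref{thm:trees} using the norm graphs of Koll\'ar, R\'onyai and Szab\'o~\cite{KRS}. In Section~\ref{sec:cycles}, we prove Theorem~\ref{thm:cycles} by colouring almost all edges with involutions of an affine plane and completing the colouring at random. Section~\ref{sec:open} describes what remains open.

\section{Preliminary Observations}\label{sec:prelim}

We begin with two bounds on the number of solutions to a system of equations. Write $N(x)=x^{1+q+\dots+q^{r-1}}$ for the norm from $\F_{q^r}$ to $\F_q$. It takes each non-zero value $(q^r-1)/(q-1)$ times.

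\begin{lemma}[Koll\'ar--R\'onyai--Szab\'o~\cite{KRS}]\label{lem:norm}
For distinct $a_1,\dots,a_r\in\F_{q^r}$ and any $b_1,\dots,b_r\in\F_q$, at most $r!$ elements $x\in\F_{q^r}$ satisfy $N(x+a_i)=b_i$ for all $i$.
\end{lemma}

The second is an elementary case of B\'ezout's bound.

\begin{lemma}\label{lem:bezout}
Let $Q_1,\dots,Q_r\in\F_q[X]$ each have degree $2$ or $3$ and let $L_1,\dots,L_r:\F_q^r\to\F_q$ be affine functions. Then the system $Q_i(a_i)=L_i(a_1,\dots,a_r)$, $i\in[r]$, has at most $3^r$ solutions in $\F_q^r$.
\end{lemma}

\begin{proof}
Let $S$ be the set of solutions. Every function $S\to\F_q$ is given by a polynomial. On $S$, the monomial $a_i^{\deg Q_i}$ agrees with a polynomial of smaller total degree. By repeated substitution, the monomials with all exponents at most $2$ span the space of functions on $S$, which has dimension $|S|$.
\end{proof}

We call a graph a \emph{$\gamma$-expander} if at least $\gamma|S|$ edges leave each set $S$ containing at most half of the vertices.

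\begin{lemma}\label{lem:flow}
Let $F$ be a bipartite $\gamma$-expander with parts $X$ and $Y$. Suppose that $d:X\cup Y\to\mathbb Z$ has the same sum over $X$ as over $Y$ and that $|d(x)-d_F(x)/2|\leq\gamma/2$ for every vertex $x$. Then $F$ has a spanning subgraph in which each $x$ has degree $d(x)$.
\end{lemma}

\begin{proof}
Let $\varepsilon=d-d_F/2$ on $X$ and $\varepsilon=d_F/2-d$ on $Y$. Since $\varepsilon$ sums to zero, every vertex set $S$ satisfies
\[\Big|\sum_{x\in S}\varepsilon(x)\Big|\leq\frac\gamma2\min\{|S|,|S^c|\}\leq\frac12e_F(S,S^c).\]
By the max-flow min-cut theorem, there is a flow with net outflow $\varepsilon(x)$ at each $x$ which sends at most $1/2$ along each edge, in one direction or the other. Adding a flow of $1/2$ from $X$ to $Y$ along every edge gives edge weights in $[0,1]$ whose sum at each $x$ is $d(x)$. By the integrality theorem for flows, there are also such weights in $\{0,1\}$.
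\end{proof}

A \emph{$1$-factorisation} is an edge-colouring in which every colour class is a perfect matching. The last lemma is a standard instance of the amalgamation method (see Hilton~\cite{Hi}). We include a proof.

\begin{lemma}\label{lem:detach}
Let $\psi$ be a not necessarily proper edge-colouring of $K_n$. Suppose that the vertices are partitioned into classes so that, for each class $W$ and colour $c$, the degrees in colour $c$ of the vertices of $W$ sum to $|W|$. Then there is a permutation $\pi$ of the edges such that $e$ and $\pi(e)$ always join the same classes and $\psi\circ\pi$ is a $1$-factorisation.
\end{lemma}

\begin{proof}
Among colourings $\chi=\psi\circ\pi$ where $\pi$ respects the classes in this way, choose one minimising $\sum_{x,c}d_c(x)^2$, where $d_c$ denotes degree in colour $c$. If $\chi$ is not a $1$-factorisation, then there are a colour $c$ and vertices $x,y$ in one class with $d_c(x)\geq2$ and $d_c(y)=0$.

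Form a directed multigraph on the colours with an arc from $\chi(xw)$ to $\chi(yw)$ for each $w\notin\{x,y\}$. At any colour $c'$, the outdegree minus the indegree is $d_{c'}(x)-d_{c'}(y)$. No arc leaves the set of colours reachable from $c$, so there is a directed path from $c$ to some $c'$ with $d_{c'}(x)<d_{c'}(y)$. Exchange the colours of $xw$ and $yw$ for each arc of this path. This moves one unit of degree in colour $c$ from $x$ to $y$ and one unit in colour $c'$ from $y$ to $x$, and changes no other degree. The sum of squares decreases, a contradiction.
\end{proof}

\section{Trees}\label{sec:trees}

Our upper bound comes from colouring each edge by the sum of its endpoints in a field of characteristic two, where repeats of a connected graph are translates of each other. We then choose a vertex set containing few translates of any $(s+1)$-set. Norms were used for this kind of purpose in~\cite{KRS,ARS,PTT}.

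\begin{prop}\label{prop:upper}
If $n\geq t\geq(s+1)!$, then $f_k(n,T)=O_s(n^{1+1/s}t^{-1/s})$.
\end{prop}

\begin{proof}
Put $r=s+1$ and $\lambda=\lfloor(t/r!)^{1/r}\rfloor\geq1$, so that $\lambda^r=\Theta_s(t)$. Since $n\geq\lambda^r$, we have $(n/\lambda)^{1/s}\geq\lambda$. Choose a power of two $q$ with
\[(n/\lambda)^{1/s}<q\leq2(n/\lambda)^{1/s}\]
and a set $\Lambda\subseteq\F_q\setminus\{0\}$ of size $\lambda$. At least $\lambda q^s>n$ elements of $\F_{q^r}$ have norm in $\Lambda$. Let $V$ consist of $n$ of them and give the edge $xy$ the colour $x+y$. This colouring is proper and uses at most $q^{s+1}=O_s(n^{1+1/s}t^{-1/s})$ colours.

Suppose that $\phi_1,\dots,\phi_k:V(T)\to V$ are disjoint embeddings which induce the same colouring of $T$. As the characteristic is two, $\phi_i+\phi_1$ takes the same value at both ends of each edge of $T$. It is therefore equal to a constant $d_i$, and these constants are distinct. The sets $A=\phi_1(V(T))$ and $D=\{d_1,\dots,d_k\}$ satisfy $A+D\subseteq V$. One of them has $r$ elements, say $a_1,\dots,a_r$, and the other has $t+1$. Every $x$ in the latter set has $N(x+a_i)\in\Lambda$ for all $i$. But Lemma~\ref{lem:norm} allows at most $r!\lambda^r\leq t$ such $x$.
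\end{proof}

The lower bound follows from the two counting arguments of Conlon and Tyomkyn~\cite{CT}. We repeat them to check that they are uniform in $t$.

\begin{prop}\label{prop:lower}
For all $k$, $T$ and $n\geq2$, $f_k(n,T)=\Omega_s(n^{1+1/s}t^{-1/s})$.
\end{prop}

\begin{proof}
We may assume that $n$ is large in terms of $s$. Consider a proper colouring with $C$ colours and without $k$ repeats of $T$.

Suppose first that $s=m$ and $t=k-1$. Among the embeddings of $T$ inducing a given colouring, at most $s+1$ contain any given vertex. A maximal disjoint family of them covers at most $t(s+1)$ vertices, so there are at most $t(s+1)^2$ of them in all. Hence $C^st(s+1)^2\geq(n/2)^{s+1}$, as required.

Now suppose that $s=k-1$ and $t=m$. Define a graph $F$ on the ordered $k$-tuples of distinct vertices by joining disjoint tuples $(x_i)$ and $(y_i)$ when all the edges $x_iy_i$ have the same colour. At most $k$ neighbours of a given tuple contain a given vertex, since the position of that vertex determines the colour. In a subgraph of $F$ with minimum degree greater than $k^2m$, we could therefore embed $T$ greedily using pairwise disjoint tuples, which would give $k$ repeats. Thus $e(F)\leq k^2mn^k$. A colour used on $e$ edges contributes at least $\max\{e-k,0\}^k$ edges to $F$, so convexity gives
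\[C\max\left\{\binom n2\Big/C-k,\,0\right\}^k\leq k^2mn^k.\]
Either $C\geq\binom n2/(2k)$ or this yields $C^{k-1}=\Omega_k(n^k/m)$. The result follows in both cases.
\end{proof}

These propositions prove Theorem~\ref{thm:trees}, apart from the upper bound when $s\leq2$ and $t<(s+1)!$. Here $t\leq5$. For $s=1$, we may use $\binom n2$ colours. For $s=2$, we use the theorem of Conlon and Tyomkyn~\cite{CT} that $f_3(n,T)=O(n^{3/2})$ for every tree with at least two edges.

\section{Cycles}\label{sec:cycles}

It suffices to prove Theorem~\ref{thm:cycles} for even $n$, since the odd case then follows by deleting a vertex from $K_{n+1}$. Throughout this section, $n$ is even and sufficiently large, and all implied constants are absolute.

\subsection*{The algebraic colouring}
Let $q$ be a prime and let $\cP=\{\lambda X^3+\mu X^2:\lambda,\mu\in\F_q\}$. For $P\in\cP$, define $\sigma_P:\F_q^2\to\F_q^2$ by letting $\sigma_P(a,b)$ be the unique point $(a',b')$ with
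\begin{equation}\label{eq:sigma}
b+a'=P(a)\qquad\text{and}\qquad b'+a=P(a').
\end{equation}
These equations are symmetric in the two points, so $\sigma_P$ is an involution. It fixes $(a,b)$ exactly when $a'=a$. If $a$ and $a'$ are distinct and non-zero, then $P\mapsto(P(a),P(a'))$ is a bijection from $\cP$ to $\F_q^2$. Hence any two points with distinct non-zero first coordinates are exchanged by exactly one $\sigma_P$.

Interpolating polynomials were also used as colours in~\cite{CT}, for three repeats of a tree. Here the cross terms in~\eqref{eq:sigma} turn each walk with prescribed colours into a recurrence of H\'enon type. The next lemma is an analogue of the fixed-point count of Friedland and Milnor~\cite{FM} for compositions of H\'enon maps.

\begin{lemma}\label{lem:walk}
Let $r\geq1$, let $P_0,\dots,P_r\in\cP$ have distinct consecutive terms and let $L,L':\F_q^r\to\F_q$ be affine. There are at most $3^r$ sequences of points $x_i=(a_i,b_i)$, $0\leq i\leq r+1$, such that $x_{i+1}=\sigma_{P_i}(x_i)$ for $0\leq i\leq r$ and
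\[a_0=L(a_1,\dots,a_r),\qquad a_{r+1}=L'(a_1,\dots,a_r).\]
In particular, at most $3^r$ sequences satisfy the recurrence with $x_0=x_r$ and $x_{r+1}=x_1$.
\end{lemma}

\begin{proof}
For $i\in[r]$, equation~\eqref{eq:sigma} gives $b_i+a_{i+1}=P_i(a_i)$ and $b_i+a_{i-1}=P_{i-1}(a_i)$. Therefore,
\[(P_i-P_{i-1})(a_i)=a_{i+1}-a_{i-1}.\]
Each $P_i-P_{i-1}$ has degree $2$ or $3$, so Lemma~\ref{lem:bezout} leaves at most $3^r$ choices for the first coordinates. These determine the second coordinates by~\eqref{eq:sigma}.
\end{proof}

We now fix our parameters. Baker, Harman and Pintz~\cite{BHP} showed that $[x-x^{0.525},x]$ contains a prime for all large $x$, so we may choose $q$ with $0\leq q^2-n=O(n^{0.77})$. Set
\[\Delta=n^{0.8},\qquad R=\lceil n^{0.98}\rceil,\qquad M=2^h,\]
where the integer $h$ is chosen so that $n^{0.985}\leq M<2n^{0.985}$. Fix $J\subseteq\F_q$ with $0\in J$ and
\[j:=|J|\sim n^{0.49},\qquad |J\cap(J+d)|\geq(1-o(1))n^{0.48}\quad\text{for all }d\neq0.\]
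To obtain $J$, include each element independently with probability $n^{-0.01}$ and then add $0$. One element affects each of the quantities above by at most $2$, so by Azuma's inequality they are all within $n^{0.3}$ of their means with high probability.

Our vertex set is $V\cup U$, where $V=(\F_q\setminus J)\times\F_q$ and $U$ is a set of
\[u=n-q(q-j)\sim n^{0.99}\]
further vertices. Note that $j^2\sim R$ and $u^2\sim nR$. Our set of colours is any $Z\subseteq\cP$ of size $n-1$.

An edge inside $V$ is \emph{algebraic} if its ends are exchanged by $\sigma_P$ for some $P\in Z$, and we then give it the colour $P$. This partial colouring is proper. All other edges inside $V$ are \emph{exceptional}. Each vertex lies in at most $q+|\cP\setminus Z|\leq\Delta$ exceptional edges.

We say that $x=(a,b)\in V$ \emph{misses} $P\in\cP$ if $\sigma_P(x)\notin V\setminus\{x\}$, that is, if
\begin{equation}\label{eq:miss}
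P(a)-b\in J\cup\{a\}.
\end{equation}
Each polynomial is missed by exactly $(j+1)(q-j)$ vertices. Two vertices with distinct first coordinates miss $(j+1)^2$ common polynomials, while $(a,b)$ and $(a,b')$ miss at least $q|(J+b)\cap(J+b')|$. Hence any two vertices of $V$ miss at least $(1-o(1))R$ common colours of $Z$.

\subsection*{Completing the colouring}
In three steps, we extend our partial colouring to a random colouring $\psi$ of $K_n$. It need not be proper at the vertices of $U$, but Lemma~\ref{lem:detach} will correct this.

\medskip\noindent\emph{Step 1: the exceptional edges.}
Colour these edges one at a time. For each, choose uniformly among the colours of $Z$ which appear at neither end and have so far been used on fewer than $R$ exceptional edges. The number of choices is always at least
\[(1-o(1))R-2\Delta-n\Delta/R\geq R/2.\]
This gives a proper colouring of the complete graph on $V$. Let $B$ be the bipartite graph which joins $x\in V$ to $P\in Z$ if the colour $P$ still does not appear at $x$. In that case, $x$ misses $P$.

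Every $x\in V$ has $d_B(x)=(n-1)-(|V|-1)=u$. If $P$ was used on $r_P\leq R$ exceptional edges, then $d_B(P)=(j+1)(q-j)-2r_P$, so
\begin{equation}\label{eq:deficit}
u-d_B(P)=j^2+j-q-(q^2-n)+2r_P\in[0,4R].
\end{equation}

\begin{lemma}\label{lem:expand}
The graph $B$ is always a $(u/11)$-expander.
\end{lemma}

\begin{proof}
Consider a cut with $e$ edges. One of its sides has the form $X\cup Y$ with $X\subseteq V$, $Y\subseteq Z$ and $|X|\leq|V|/2$. Any two vertices of $V$ have at least $(1-o(1))R-2\Delta$ common neighbours in $B$, so at least $|X|u^2/3$ paths of length two lead from $X$ to $V\setminus X$. Each of them uses an edge of the cut and each edge lies in at most $u$ of them. Thus $|X|u\leq3e$. Comparing degree sums also gives $e\geq|Y|u/2-|X|u$, so $|Y|u\leq8e$. Therefore, $e\geq u|X\cup Y|/11$.
\end{proof}

\noindent\emph{Step 2: the edges inside $U$.}
Let $\mu_P=(u-d_B(P))/2$. This is an integer, since $n$ and $|V|-d_B(P)$ are even, and $0\leq\mu_P\leq2R$ by~\eqref{eq:deficit}. Moreover,
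\[\sum_{P\in Z}\mu_P=\frac{u(n-1)-u|V|}2=\binom u2.\]
Colour the edges inside $U$ uniformly at random, subject only to using each colour $P$ exactly $\mu_P$ times. Given any outcome of Step 1, the probability that $p\leq n$ specified edges receive specified colours is at most
\begin{equation}\label{eq:spread}
\left(\frac{2R}{\binom u2-n}\right)^p\leq\left(\frac5n\right)^p.
\end{equation}

Fix in advance a partition of $U$ into $M$ \emph{groups} $U_\alpha$, $\alpha\in\{0,1\}^h$, of sizes as equal as possible. For a shorter word $\alpha$, let $U_\alpha$ be the union of the groups whose index begins with $\alpha$. Let $\iota_\alpha(P)$ be the sum, over $w\in U_\alpha$, of the number of edges inside $U$ at $w$ with colour $P$. For every word $\alpha$ of length at most $h$, define target degrees
\[d_\alpha(x)=|U_\alpha|\quad(x\in V),\qquad d_\alpha(P)=|U_\alpha|-\iota_\alpha(P)\quad(P\in Z).\]
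For the empty word, these are the degrees in $B$. We also have $d_\alpha=d_{\alpha0}+d_{\alpha1}$, and $d_\alpha$ sums to $|V||U_\alpha|$ over each of $V$ and $Z$.

A group meets at most $2u^2/M$ edges inside $U$. By~\eqref{eq:spread}, the probability that $1000$ of them receive a given colour is at most $(10u^2/(Mn))^{1000}=O(n^{-5})$. So with high probability $\iota_\alpha(P)\leq2000$ for all groups and all colours. Summing over groups, and writing $D_i=u2^{-i}$, we then have
\begin{equation}\label{eq:targets}
d_\alpha(y)=D_i+O(2^{h-i})=(1+O(n^{-0.005}))D_i
\end{equation}
for every $y\in V\cup Z$ and every word $\alpha$ of length $i\leq h$. Note that $D_i\geq n^{0.004}$.

\medskip\noindent\emph{Step 3: the edges between $V$ and $U$.}
We distribute the edges of $B$ among the groups by repeated random halving, with a small reserve used to correct the degrees. This is in the spirit of the spread distributions on $1$-factorisations constructed by Kang, Kelly, K\"uhn, Methuku and Osthus~\cite{KKKMO} and by Jain and Pham~\cite{JP}.

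Independently of Steps 1 and 2, give each pair $(x,P)\in V\times Z$ a random word $\omega(x,P)\in\{0,1,*\}^h$. All letters are independent. Each is $*$ with probability $1/h$ and otherwise equally likely to be $0$ or $1$. A word \emph{fits} $\alpha\in\{0,1\}^h$ if it agrees with $\alpha$ except at its stars. For given $x$, $P$ and $\alpha$, this happens with probability $(1+1/h)^h2^{-h}\leq3/M$.

\begin{lemma}\label{lem:split}
With high probability, the edges of $B$ can be partitioned into spanning subgraphs $B_\alpha$, $\alpha\in\{0,1\}^h$, such that $B_\alpha$ has degrees $d_\alpha$ and the word of every edge of $B_\alpha$ fits $\alpha$.
\end{lemma}

\begin{proof}
Fix an outcome of Steps 1 and 2 satisfying~\eqref{eq:targets}. For $0\leq i\leq h$, put
\[\gamma_i=(1-2/h)^iD_i/11\geq D_i/100.\]
We reveal the letters one position at a time. After $i$ positions, we will have a partition of $B$ into $\gamma_i$-expanders $B_\alpha$ with degrees $d_\alpha$, indexed by the words of length $i$. Lemma~\ref{lem:expand} gives this for $i=0$.

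Given such a $B_\alpha$ with $i<h$, split it into $F_0$, $F_1$ and $F_*$ according to the next letter. Consider a set $S$ of at most half of the vertices. By Hoeffding's inequality, except with probability $3\exp(-\gamma_i|S|/(2h^2))$, each of $F_0$ and $F_1$ receives at least a $(1-2/h)/2$ fraction of the edges leaving $S$, and $F_*$ receives at least a $1/(2h)$ fraction. There are at most $(2n)^p$ sets of size $p$. Similarly, each vertex $y$ satisfies
\begin{equation}\label{eq:balance}
|d_{F_0}(y)-d_{F_1}(y)|\leq D_i/h^2
\end{equation}
except with probability $2\exp(-D_i/(4h^4))$. Since $h=O(\ln n)$, it follows that, with probability at least $1-\exp(-n^{0.003})$, both $F_0$ and $F_1$ are $\gamma_{i+1}$-expanders, $F_*$ is a $\gamma_i/(2h)$-expander and~\eqref{eq:balance} holds for all $y$.

In this case, let $d=d_{\alpha0}-d_{F_0}$. This function has equal sums over $V$ and $Z$. By~\eqref{eq:targets} and~\eqref{eq:balance},
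\[d-\frac{d_{F_*}}2=\Big(d_{\alpha0}-\frac{d_\alpha}2\Big)+\frac{d_{F_1}-d_{F_0}}2=O(D_i/h^2),\]
which is at most $\gamma_i/(4h)$ in absolute value. Lemma~\ref{lem:flow} gives $F'\subseteq F_*$ with degrees $d$. Set $B_{\alpha0}=F_0\cup F'$ and $B_{\alpha1}=F_1\cup(F_*\setminus F')$. These graphs have the required degrees and expansion, and every edge has followed its letter unless that letter was a star. There are fewer than $M$ splittings, so with high probability all of them succeed.
\end{proof}

For each $x\in V$ and each group $U_\alpha$, colour the $|U_\alpha|$ edges from $x$ to $U_\alpha$ with the $|U_\alpha|$ neighbours of $x$ in $B_\alpha$, in any order. This completes $\psi$. Each colour $P$ now appears once at each vertex of $V$, and its degrees sum to $d_\alpha(P)+\iota_\alpha(P)=|U_\alpha|$ over each group. Apply Lemma~\ref{lem:detach}, taking as classes the groups and the single vertices of $V$. With high probability, we thus obtain a $1$-factorisation $\chi=\psi\circ\pi$ of $K_n$, which agrees with $\psi$ inside $V$.

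\subsection*{Counting the repeats}
We control $\chi$ through three kinds of event, which we call \emph{tests}:
\begin{itemize}
\item a given exceptional edge has a given colour under $\psi$, with \emph{weight} $2/R$;
\item a given edge inside $U$ has a given colour under $\psi$, with weight $5/n$;
\item the word of a given pair $(x,P)$ fits a given $\alpha$, with weight $3/M$.
\end{itemize}
These events are defined whether or not Step 3 succeeds. Exposing the random choices in order gives the following property.
\begin{itemize}
\item[(T)] If at most $n$ tests concern distinct edges and pairs, then the probability that they all hold is at most the product of their weights.
\end{itemize}

Let $3\leq\ell\leq10^{-4}\ln n$. A \emph{pattern} is a cyclic sequence $P_1,\dots,P_\ell\in Z$ with distinct consecutive terms, indices being taken modulo $\ell$. A \emph{copy} of the pattern is a cycle $x_1\dots x_\ell$ with $\chi(x_ix_{i+1})=P_i$ for all $i$. By Lemma~\ref{lem:walk}, at most $3^\ell$ copies consist entirely of algebraic edges.

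To handle the other copies, define a \emph{trace} of the pattern to be a cyclic sequence $y_1,\dots,y_\ell$, each term a vertex of $V$ or a group, in which every step $y_iy_{i+1}$ is of one of the following types and not all steps are of type (a).
\begin{itemize}
\item[(a)] It is an algebraic edge of colour $P_i$.
\item[(b)] It is an exceptional edge. Its test is that $\psi(y_iy_{i+1})=P_i$.
\item[(c)] One term is a vertex $x\in V$ which misses $P_i$ and the other is a group $U_\alpha$. Its test is that $\omega(x,P_i)$ fits $\alpha$.
\item[(d)] Both terms are groups, possibly equal. The trace then also specifies an edge $e_i$ joining these groups, and the test is that $\psi(e_i)=P_i$.
\end{itemize}
The weight of a trace is the product of the weights of its tests. The set of traces does not depend on any random choices.

\begin{lemma}\label{lem:weight}
The traces of any pattern have total weight at most $n^{-0.004}$.
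\end{lemma}

\begin{proof}
There are at most $4^\ell$ ways to decide which terms are groups and which steps are exceptional. Fix one of them.

Suppose first that there are no groups and $p\geq2$ exceptional steps. Start just after an exceptional step and go around the cycle. There are at most $n$ choices for the first vertex and $\Delta$ for each exceptional step except the last, while the algebraic steps are forced. The total weight is at most
\[n\Delta^{p-1}(2/R)^p\leq4n\Delta/R^2\leq4n^{-0.16}.\]

Next, suppose that there are no groups and exactly one exceptional step. Its ends are either exchanged by $\sigma_P$ for some $P\in\cP\setminus Z$ or have the same first coordinate $a$. For each such $P$, which differs from all the $P_i$, the last part of Lemma~\ref{lem:walk} gives at most $3^\ell$ traces. For each $a$, the same lemma applied to the remaining path, with $L=L'=a$, gives at most $3^{\ell-2}$. The total weight is at most $3^\ell\Delta\cdot2/R\leq2\cdot3^\ell n^{-0.18}$.

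Finally, suppose that $g\geq1$ terms are groups. They can be chosen in $M^g$ ways and they cut the cycle into $g$ arcs. We claim that an arc with $r$ interior terms, all of which lie in $V$, contributes a factor of at most $21\cdot3^rR/M^2$. There are three cases.
\begin{itemize}
\item If $r=0$, there are at most $(2u/M)^2$ choices for the specified edge, each of weight $5/n$. The claim follows from $u^2\sim nR$.
\item If $r\geq1$ and the arc has $p\geq1$ exceptional steps, its contribution is at most $n(2\Delta/R)^p(3/M)^2\leq18n^{0.82}/M^2$.
\item Otherwise, after relabelling, the interior is an algebraic path $x_1\dots x_r$ with colours $P_1,\dots,P_{r-1}$, where $x_1$ misses $P_0$ and $x_r$ misses $P_r$. Put $x_0=\sigma_{P_0}(x_1)$ and $x_{r+1}=\sigma_{P_r}(x_r)$, and write $x_i=(a_i,b_i)$. By~\eqref{eq:miss}, we have $a_0\in J\cup\{a_1\}$ and $a_{r+1}\in J\cup\{a_r\}$. Applying Lemma~\ref{lem:walk} to each of these $(j+1)^2$ boundary conditions, we see that the contribution is at most $(j+1)^23^r(3/M)^2\leq10\cdot3^rR/M^2$.
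\end{itemize}
This proves the claim, so the total weight here is at most $3^\ell(21R/M)^g\leq22\cdot3^\ell n^{-0.005}$.

Altogether, the weight is at most $22\cdot12^\ell n^{-0.005}$, which is at most $n^{-0.004}$ by our bound on $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
By (T) and Lemma~\ref{lem:weight}, the probability that some pattern, of some length $\ell$ in our range, has $300\ell$ traces whose tests all hold and concern distinct edges and pairs is at most
\[\sum_{\ell\geq3}n^\ell\big(n^{-0.004}\big)^{300\ell}=\sum_{\ell\geq3}n^{-0.2\ell}=o(1).\]
Fix an outcome for which this does not happen and the construction of $\chi$ succeeds.

Consider a copy of a pattern which is not entirely algebraic. Replace each of its vertices in $U$ by the group containing it, and specify $\pi(e)$ for each of its edges $e$ inside $U$. The result is a trace all of whose tests hold. This is immediate for steps of types (a), (b) and (d). For type (c), note that if $\chi(xw)=P$ with $x\in V$ and $w\in U_\alpha$, then $xP\in B_\alpha$, so $x$ misses $P$ and $\omega(x,P)$ fits $\alpha$.

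Distinct edges of $K_n$ give tests concerning distinct edges and pairs, because $\pi$ is a permutation and $\chi$ is proper. Hence any family of vertex-disjoint copies of a pattern has fewer than $300\ell$ members which are not entirely algebraic. It has at most $3^\ell$ other members. Therefore, the $1$-factorisation $\chi$ has no $3^\ell+300\ell$ repeats of $C_\ell$.
\end{proof}

\section{Open Problems}\label{sec:open}

\subsection*{Trees}
Is $f_k(n,T)=\Theta(n^{1+1/s})$ also when $3\leq s\leq t<(s+1)!$? The case $s=t$ is the suggestion of Conlon and Tyomkyn mentioned in the introduction, and they noted its connection with the Zarankiewicz problem. To make this concrete, suppose that $O(n^{1+1/m})$ colours suffice to avoid $k$ repeats of the star with $m$ edges. By the proof of Proposition~\ref{prop:lower}, any $m$ colours appear together at fewer than $k(m+1)^2$ vertices. The incidence graph between the vertices and the $n$ most frequent colours has $\Omega(n^{2-1/m})$ edges, so it attains the K\H{o}v\'ari--S\'os--Tur\'an bound. A subexponential threshold in Theorem~\ref{thm:trees}(ii) would thus improve on Bukh's exponential threshold~\cite{Bu} for that problem. Replacing $(s+1)!$ by $2^{O(s)}$ may be a more realistic goal.

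\subsection*{Even cycles}
For even $\ell$, the least $k$ such that $f_k(n,C_\ell)=\chi'(K_n)$ for all large $n$ is at least $\ell/2$, by Janzer's theorem, and at most $3^\ell+300\ell$. We do not know whether it grows polynomially, even if $O(n)$ colours are allowed. Nor do we decide the question from~\cite{CT} of whether $f_2(n,C_4)=O(n)$.

\end{document}
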